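\documentclass{article}
\usepackage{amsmath,amssymb}
\renewcommand{\baselinestretch}{1.2}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Cox}{\hfill $\Box$\par\medskip}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Yout}{Y_{\mathrm{out}}}
\newcommand{\ee}{\epsilon}

\begin{document}

\begin{titlepage}
\begin{center}
{\large \bf THE RECTANGLE SHUFFLE MIXES THE WHOLE DECK\\ AS SOON AS COUNTING ALLOWS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vfill

\noindent{\bf ABSTRACT:}
An $n$ by $n$ array of cards is shuffled by repeatedly turning a random
upper-left or lower-right corner rectangle through 180 degrees. Pemantle
proved that the mixing time is at least of order $n^2$ and at most of order
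$n^2\ln n$. It is shown here that there is a cutoff at $n^2$ moves, the time
at which the sequences of moves first become about as numerous as the
arrangements. More generally, counting gives the mixing time to within
$o(n^2)$ for a start that is uniform on an arbitrary set of arrangements. In
particular any $k$ cards take $k+o(n^2)$ moves. The proof shows that, until
the deck is almost mixed, each move can nearly be deduced from the array it
produces, so that entropy grows at the largest possible rate. It is also shown
that the spectral gap of the whole deck is of order $1/n$.

\vfill

\noindent Keywords: shuffle, array, cutoff, entropy, decoding, eigenvalue

\noindent Subject classification: 60B15, 60J10
\end{titlepage}

\section{Introduction}

Lay out $N=n^2$ cards on the cells of $V=\{1,\ldots,n\}^2$, with $(1,1)$ at
the upper left. The move $\pi_{ij}$ turns the rectangle
$\{(r,m):r\le i,\ m\le j\}$ through $180^\circ$, taking $(r,m)$ to
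$(i+1-r,j+1-m)$. The move $\pi'_{ij}$ does the same to the rectangle
$\{(r,m):r\ge i,\ m\ge j\}$. An arrangement is a bijection $x$ from cells to
cards. Naming the cards after the cells makes the arrangements into a
symmetric group $G$, and a move $s$ changes $x$ to $xs$. Let $s_1,s_2,\ldots$
be independent and uniform among the $2N$ moves, and put $g_t=s_1\cdots s_t$.
Write $U$ for the uniform law on $G$, and write $L=\ln N$.

Pemantle~\cite{Pe} introduced this shuffle and showed that it has two time
scales. A fixed number of cards is randomized by $O(n)$ moves, while the time
for the whole deck lies between constant multiples of $n^2$ and $n^2\ln n$.
(The order $n^2$ is quoted in~\cite{DP}, but the upper bound proved
in~\cite{Pe} has the logarithm.) The lower bound comes from counting. Suppose
the starting arrangement $X$ is uniform on a nonempty set $A\subseteq G$, and
let $d_A(t)$ be the total variation distance between $U$ and the law of
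$Xg_t$. At most $(2N)^t|A|$ arrangements are possible at time $t$, so
\begin{equation}\label{count}
d_A(t)\ \ge\ 1-2^tN^{\,t-t_A},\qquad\mbox{where }\ t_A=\frac{\ln(N!/|A|)}{L}.
\end{equation}
When $A$ is a single arrangement, $t_A\sim n^2$.

The eigenvalue method of~\cite{Pe} cannot reach this bound. For large $n$, at
least one ninth of the moves are of the form $\pi_{ij}$ with $i$ and $j$ even.
These permute $2\times2$ blocks of cards, and so lie in a subgroup of order at
most $N^{N/4}e^{O(N)}$. The density of $g_t$ therefore has squared $\ell^2$
norm at least $81^{-t}N^{3N/4}e^{-O(N)}$, which is still enormous at
$t=NL/6$. Thus in the $\ell^2$ sense the order $n^2\ln n$ is correct. In total
variation, however, counting tells the whole story.

\begin{thm}\label{cutoff}
Let $\ee>0$. For all sufficiently large $n$ and all nonempty $A\subseteq G$,
$$d_A(t)>1-\ee\ \mbox{ if }\ t\le t_A-\ee n^2,\qquad
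  d_A(t)<\ee\ \mbox{ if }\ t\ge t_A+\ee n^2 .$$
In particular, the whole deck has a cutoff at time $n^2$.
\end{thm}

If $A$ prescribes the positions of $k$ cards, then $d_A(t)$ is the distance
from uniform of the joint position of those cards, and
$k(1-1/L)\le t_A\le k$. So any $k$ cards have a cutoff at time $k$, as long as
$k/n^2$ stays away from zero. The theorem also shows that the least number of
moves that will sort a typical arrangement is $(1+o(1))n^2$. The same
statements hold in the continuous time of~\cite{Pe}, since the number of moves
made by time $t$ is $t+O(\sqrt t\,)$ in probability. The width of the cutoff
window is not determined here, nor is the precise time for $k=o(n^2)$ cards.

Theorem~\ref{cutoff} is deduced from two further results. Let $H$ denote
entropy and $I$ mutual information. For a random arrangement $X$, always taken
to be independent of the moves, put
$$I_t(X)=H(Xg_t)-H(X)=I(g_t;Xg_t).$$
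This is nondecreasing in $t$ and at most $t\ln 2N$. Call $X$
\emph{$\theta$-confined} if it takes its values in a set of at most
$N^{-\theta N}N!$ arrangements.

\begin{thm}\label{entropy}
(a) Fix $\theta,\ee>0$ and let $T=\lfloor NL^{-1/4}\rfloor$. For all
sufficiently large $n$, every $\theta$-confined $X$ satisfies
$I_T(X)\ge(1-\ee)TL$.

(b) There are $\theta_0>0$ and $n_0$ such that, if $n\ge n_0$ and
$L^{-3}\le\theta\le\theta_0$, every $\theta$-confined $X$ satisfies
$I_T(X)\ge\theta^{7/8}TL$ for some integer $T\ge NL^{-4}$.
\end{thm}

The irreducible representations of $G$ are indexed by partitions $\lambda$ of
$N$. Let $d_\lambda$ be the dimension, and let $k(\lambda)$ be $N$ minus the
length of the longest row or column of $\lambda$. Let $P$ be the operator that
averages the $2N$ moves.

\begin{thm}\label{eigen}
There is a constant $c>0$ such that, for large $n$, every eigenvalue of $P$ in
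a representation with $k(\lambda)\ge1$ has modulus at most
$1-c\sqrt{k(\lambda)/N}$. In the sign representation the modulus is at most
$1-c$.
\end{thm}

The card in the upper right corner moves with probability at most $1/n$, so
the spectral gap is of order exactly $1/n$. The comparison in~\cite{Pe} gives
a lower bound of order $1/n^2$.

Theorem~\ref{entropy} carries most of the weight. A move raises the entropy by
about $L$ when it can nearly be deduced from the array it leaves behind. Now
$\pi_{ij}$ carries a string of cards ending at $(i,j)$ to the start of the top
row, so it is enough to recognize where that string came from. In a confined
arrangement the cards are slightly predictable from one another, and a string
of many unrelated cards fits in only one place. The cards of a string are
unrelated because sets of cards mix much faster than the deck does
(Lemma~\ref{sets}). In this way the phenomenon found in~\cite{Pe} is the cause
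of the cutoff.

Cutoff at a time dictated by entropy is known for Ramanujan graphs~\cite{LP}
and for many random Cayley graphs~\cite{Zh}. The Thorp shuffle was recently
shown to mix within a constant factor of its counting bound~\cite{OA}. Several
ingredients below are borrowed. Applying the chain rule for entropy card by
card is the method of Morris~\cite{Mo}. Lemma~\ref{leader} is the ``be the
leader'' inequality~\cite{KV}. Revealing symbols in a random order is the
device behind the area theorem of coding theory~\cite{KK}. The passage from
multiples of primes to all integers by Tur\'an's second moment method was
suggested by~\cite{Ta}. Finishing with a spectral estimate once the density is
small is familiar from~\cite{Sa}. The proof of Theorem~\ref{eigen} builds on
the comparison method of~\cite{DS}, on a word of four moves from~\cite{Pe},
and on the commutator of a row move with a column move, which is also used for
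the torus shuffle~\cite{Sh}.

Throughout, $n$ is large, and $c$ and $C$ are positive absolute constants that
may vary. Distances between laws are in total variation. Relative entropy is
written $D(\cdot\,\|\,\cdot)$, and $D(X)=\ln N!-H(X)$. Letters introduced
inside a proof are local to it.

\section{Proof of Theorem \protect\ref{cutoff}}

Assume Theorems~\ref{entropy} and~\ref{eigen} for now. The latter is proved in
Section~4 without using anything else in the paper. It enters only through the
following lemma.

\begin{lem}\label{smooth}
There is a constant $C_1$ with the following property. If $K\ge L$, the law of
$X$ has density at most $e^K$ with respect to $U$, and $t\ge C_1\sqrt{NKL}$,
then the laws of $Xg_t$ and $g_tX$ are within $e^{-\sqrt{KL}}$ of $U$.
\end{lem}

\noindent Proof: Inversion preserves the law of $g_t$, so it is enough to
treat $Xg_t$. Let $f_t$ be its density. By Plancherel's formula, the component
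of $f_0$ belonging to $\lambda$ has squared norm at most $d_\lambda^2$. The
sum of $d_\lambda^2$ over $k(\lambda)=k\ge1$ is at most
$2\binom Nk^2k!\le N^{3k}$ (see~\cite[ch.~3D]{Di}). Also
$\|f_0\|_2^2\le e^K$. Hence the components with $k(\lambda)=k$ have total
squared norm at most $\min(N^{3k},e^K)\le\exp\sqrt{3kKL}$.
Theorem~\ref{eigen} gives
$$\|f_t-1\|_2^2\le e^{-ct}+\sum_{k=1}^N\exp\Big(\sqrt{3kKL}-ct\sqrt{k/N}\Big).$$
If $C_1$ is large, each term is at most $e^{-4\sqrt{KL}}$. Since
$N\le e^{\sqrt{KL}}$, the total is at most $e^{-2\sqrt{KL}}$. \Cox

\noindent Proof of Theorem~\ref{cutoff}: The lower bound is~(\ref{count}),
since $t_A\le N$. For the upper bound, fix a small $\theta\le\theta_0$. The
shuffling is divided into three stages.

In the first stage, entropy is produced at full speed. Initially
$D(X)=t_AL$. By counting, $Xg_t$ is $\theta$-confined whenever
$t\le t_A-2\theta N$. Apply Theorem~\ref{entropy}(a), with $\ee=\theta$, to
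consecutive blocks of $T$ moves. Let $t_1$ be the first nonnegative multiple
of $T$ that exceeds $t_A-2\theta N$. Then $t_1\le t_A$ and
$$D(Xg_{t_1})\le t_AL-(1-\theta)t_1L\le3\theta NL .$$

The second stage rests on the following claim.
\begin{quote}
If $L^{-3}\le\eta\le\theta$ and $D(Y)\le3\eta NL$, then for some
$t\le6\eta^{1/16}N$ the law of $Yg_t$ is within $\eta^{1/16}$ of a law with
density at most $2N^{\eta N}$.
\end{quote}
To prove it, let $A_t$ be the set on which the density of $Yg_t$ exceeds
$N^{\eta N}$. If $\PP(Yg_t\in A_t)<\eta^{1/16}$, conditioning on the
complement of $A_t$ gives the required law. Otherwise, let $Y'$ be $Yg_t$
conditioned to lie in $A_t$. It is $\eta$-confined, so
Theorem~\ref{entropy}(b) supplies a $T$ for it. Revealing whether
$Yg_t\in A_t$ adds at most $\ln2$ to any mutual information. Therefore
$$D(Yg_t)-D(Yg_{t+T})=I_T(Yg_t)\ge\eta^{1/16}I_T(Y')-\ln2
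  \ge\tfrac12\eta^{15/16}TL .$$
Start from $t=0$, and advance from $t$ to $t+T$ whenever this second case
occurs. Since $D$ is nonnegative, the process stops by time $6\eta^{1/16}N$.
This proves the claim.

The law produced by the claim has $D\le\eta NL+\ln2\le3(\eta/2)NL$. So the
claim can be applied in succession with $\eta=\theta,\theta/2,\theta/4,\ldots$,
ending with a value in $[L^{-3},2L^{-3})$. Shuffling does not increase
distances, and the errors and times form geometric series. After at most
$C\theta^{1/16}N$ moves of this stage, the law is within $C\theta^{1/16}$ of a
law with density at most $\exp(3N/L^2)$.

In the third stage, Lemma~\ref{smooth} brings the latter law within $1/N$ of
$U$ in $CN/\sqrt L$ further moves. Altogether $d_A(t)\le C\theta^{1/16}+1/N$
for some $t\le t_A+C\theta^{1/16}N+CN/\sqrt L$. Since $d_A$ is nonincreasing
and $\theta$ was arbitrary, the theorem follows. \Cox

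\section{Proof of Theorem \protect\ref{entropy}}

There are four lemmas. The first is an inequality for a single move, and the
second uses it to show that large unordered sets mix quickly. The third
reduces the entropy gained in a move to a decoding problem, which the fourth
solves.

Let $Y$ be a random array, either an arrangement or a coloring of $V$. Let $s$
be an independent uniform move. For each move $\pi$, let $\kappa_Y(\pi)$ be
the relative entropy of the law of $Y\pi$ with respect to the law of $Ys$.
Then
\begin{equation}\label{kappa}
0\le\kappa_Y\le\ln2N\qquad\mbox{and}\qquad\E\,\kappa_Y(s)=H(Ys)-H(Y).
\end{equation}

A \emph{$q$-list} is a sequence of distinct cells
$(i_1,j_1),\ldots,(i_F,j_F)$ in lexicographic order, with the $j_b$ all at
least $q$ and all congruent modulo $q$. Write $\pi_b=\pi_{i_bj_b}$. Let $B_b$
be the $q$ consecutive cells of row $i_b$ ending at column $j_b$, and let
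$Z_b$ be the sequence that $Y$ shows on $B_b$. Put
$Z_{>b}=(Z_{b+1},\ldots,Z_F)$. The following observation will be used twice.
\begin{equation}\label{obs}
\parbox{0.8\textwidth}{If $a\le b$, then $Y\pi_a$ shows $Z_a$, reversed, on
the first $q$ cells of the top row, and it shows $Z_{>b}$ in its original
place.}
\end{equation}
Let $\mu_b$ be the law of $Y\pi_b$, and let
$\bar\mu_b=(\mu_1+\cdots+\mu_b)/b$.

\begin{lem}\label{leader}
For any $q$-list,
$\ \sum_{b}\kappa_Y(\pi_b)\ge\sum_{b}D(\mu_b\|\bar\mu_b)$.
\end{lem}

\noindent Proof: We show by induction on $F$ that
$\sum_{b\le F}D(\mu_b\|\mu)\ge\sum_{b\le F}D(\mu_b\|\bar\mu_b)$ for every law
$\mu$. The left side is smallest when $\mu=\bar\mu_F$. For that choice the
last terms agree, and the induction hypothesis takes care of the others. \Cox

\begin{lem}\label{sets}
Let $S$ be a set of $M$ cells, where $NL^{-4}\le M\le N/2$, and let
$t\ge M/\sqrt L$. There is an event $\cG$, determined by the moves and of
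probability at least $1-1/L$, with the following property. For every sequence
$p$ of at most $L^5$ distinct cells of $S$, the conditional law of
$(g_tS,g_tp)$ given $\cG$ is within $N^{-2}$ of the law it would have if $g_t$
were uniform.
\end{lem}

\noindent Proof: Put $\rho=M/N$ and $q=\lceil L^{2/3}/\rho\rceil\le L^5$. Let
$Y=\mathbf 1_S\circ g_\tau$ be the coloring at time $\tau$. Let $D_\tau$ be
its relative entropy with respect to the uniform law on colorings with $M$
ones. The main step is to show that
\begin{equation}\label{decay}
D_\tau-D_{\tau+1}\ge\frac q{2N}\Big(D_\tau-Ne^{-\sqrt L}\Big)
\qquad\mbox{for }\tau\ge N^{2/3}.
\end{equation}

Fix a residue modulo $q$, and take the $q$-list of all cells whose column is
at least $q$ and has that residue. Let $\nu$ be the law of $q$ independent
bits of mean $\rho$. Let $e_b(z)$ be the fraction of $a\le b$ for which
$Z_a=z$, and put $\bar e_b(z)=\E(e_b(z)\mid Z_{>b})$. By~(\ref{obs}) and the
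data processing inequality,
\begin{equation}\label{split}
D(\mu_b\|\bar\mu_b)\ \ge\
\E\ln\frac{\PP(Z_b\mid Z_{>b})}{\nu(Z_b)}-\E\ln\frac{\bar e_b(Z_b)}{\nu(Z_b)}.
\end{equation}
By the chain rule, the first terms on the right add up to the relative entropy
of $(Z_1,\ldots,Z_F)$ with respect to independent bits of mean $\rho$. For the
entire coloring this relative entropy is at least $D_\tau$. At most $2qn$
cells have been left out, and each accounts for at most $\ln(1/\rho)$. So the
first terms add up to at least $D_\tau-2qn\ln(1/\rho)$.

The second logarithm in~(\ref{split}) never exceeds $q\ln(1/\rho)$, and this
bound will do for $b<n$. Suppose $b\ge n$. Apply Lemma~\ref{smooth} with
$K=2qL$ to a uniform permutation fixing $2q$ given cells. It shows that the
images of those cells under $g_\tau$ are within $1/N$ of uniform. Hence any
two of the $Z_a$ are within $O(q^2/N)$ of being independent with law $\nu$,
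and so
$$\E(e_b(z)-\nu(z))^2\le 2/n\quad\mbox{for every }z.$$
Let $\cT$ be the set of $z$ having at most $L^{3/4}$ ones. Then
$\nu(z)\ge N^{-o(1)}$ on $\cT$, so $|\cT|\le N^{o(1)}$. The binomial tail
bound gives $\PP(Z_b\notin\cT)\le2e^{-L^{3/4}}$. Using $\ln x\le|x-1|$ and
Jensen's inequality,
$$\E\ln\frac{\bar e_b(Z_b)}{\nu(Z_b)}\le
\sum_{z\in\cT}\frac{\E|e_b(z)-\nu(z)|}{\nu(z)}+2e^{-L^{3/4}}q\ln\frac1\rho
\le e^{-L^{2/3}}.$$
Lemma~\ref{leader} now gives
$\sum_b\kappa_Y(\pi_b)\ge D_\tau-Ne^{-\sqrt L}$. Summing over the $q$ residues
and using~(\ref{kappa}) proves~(\ref{decay}).

Since $D_0\le N$, it follows that $D_\tau\le2NL^{-14}$ at the time
$$\tau=\lceil N^{2/3}\rceil+\lceil28(N/q)\ln L\rceil\le M/(2\sqrt L).$$
Write $g_t=g'g''$, where $g''$ is the product of the last $\tau$ moves. The
set $g''S$ has the same law as $g_\tau^{-1}S=\{Y=1\}$. Let $f$ be its density,
let $K=NL^{-12}$, and let $\cG$ be the event $f(g''S)\le e^K$. Since
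$\E\ln^+f(g''S)\le D_\tau+1$, Markov's inequality gives $\PP(\cG)\ge1-1/L$.

Let $\sigma$ be an independent uniform permutation among those that preserve
$S$ and fix the cells of $p$. Given $\cG$, the density of $g''\sigma$ is at
most $2e^KN^{L^5}\le e^{2K}$. The word $g'$ has length at least
$M/(2\sqrt L)\ge C_1\sqrt{2NKL}$. By Lemma~\ref{smooth}, the conditional law
of $g_t\sigma$ is within $N^{-2}$ of $U$. Finally, $g_t\sigma$ and $g_t$ give
the same images of $S$ and of $p$. \Cox

Next, fix $q$ and a multiple $w\le n/2$ of $q$. A \emph{tile} is a set of $q$
consecutive cells in a row, ending at a column divisible by $q$. A
\emph{window} is a square $(i_0,i_0+w]\times(j_0,j_0+w]$ contained in $V$,
with $i_0$ and $j_0$ multiples of $w$. The cells of a window whose columns are
divisible by $q$ form a $q$-list of length $F=w^2/q$. The \emph{frame}
$\Delta$ of the window consists of all cells whose row is in
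$(0,2w]\cup(i_0-w,i_0+w]$ or whose column is in $(0,2w]\cup(j_0-w,j_0+w]$.
Thus $2wn\le|\Delta|\le8wn$, and each tile is either contained in $\Delta$ or
disjoint from it.

For a random arrangement $Y$, let $\Yout$ be its restriction to
$V\setminus\Delta$. Let $\cB$ be the unordered collection of the sequences
that $Y$ shows on all the tiles, each taken up to reversal. The moves $\pi_b$
of the window permute the tiles, so they leave $\cB$ unchanged.

\begin{lem}\label{window}
For any window, any random arrangement $Y$ and any discrete random variable
$\Gamma$,
$$\frac1F\sum_b\kappa_Y(\pi_b)\ \ge\ \ln F-3-\frac1F\sum_bH(Z_b\mid\Yout,\cB,\Gamma)
-\frac{4\,(I(\Gamma;Y)+L)}F .$$
\end{lem}

\noindent Proof: Let $W$ consist of $\cB$ together with the restriction of $Y$
to the cells below row $i_0+w$ or to the right of column $j_0+w$. Put
$W_b=(W,Z_{>b})$. By~(\ref{obs}), there is a single rule that reads
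$(Z_a,W_b)$ from $Y\pi_a$ for all $a\le b$.

The remaining cells outside the frame form the rectangle
$(2w,i_0-w]\times(2w,j_0-w]$, which may be empty. Where it lands depends on
the move, so we read it at a random offset. Let
$R=(0,i_0-w]\times(0,j_0-w]$. For $u\in\{1,\ldots,2w\}^2$, let $O$ be the
array $(Y(p+u))_{p\in R}$, with $u$ itself not recorded. Every $R+u$ contains
the rectangle in question, so $(W,O,u)$ determines $\Yout$.

Let $v$ be independent and uniform on $\{1,\ldots,w\}^2$. Reading $Y\pi_a$
backwards on $R+v$ produces exactly the array $O$ with
$$u=(i_a-i_0+w,\ j_a-j_0+w)-v .$$
Write $\PP_a$, $\E_a$, $H_a$ when $u$ has this law. Use no subscript when $u$
is uniform on $\{1,\ldots,2w\}^2$. In each case $u$ is independent of
$(Y,\Gamma)$, and $\PP_a\le4\PP$.

Append $v$ to the array and apply these reading rules. They turn $\mu_a$ into
the law of $(Z_a,W_b,O)$ under $\PP_a$. The cards are distinct, so for a given
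$z$ the events $\{Z_a=z\}$ are disjoint. Hence the image of $\bar\mu_b$ gives
to a value $(z,\xi)$ the mass
$$\frac1b\sum_{a\le b}\PP_a\big(Z_a=z,\ (W_b,O)=\xi\big)\le\frac4b\,
\PP\big((W_b,O)=\xi\big).$$
Data processing, followed by the nonnegativity of the relative entropy between
the two laws of $(W_b,O)$, gives
\begin{equation}\label{w1}
D(\mu_b\|\bar\mu_b)\ge\ln(b/4)-H_b(Z_b\mid W_b,O).
\end{equation}

The conditional law of $Z_b$ given $(W_b,O,u,\Gamma)$ is the same under
$\PP_b$ and $\PP$. Let $\Phi_b\ge0$ be its relative entropy with respect to
the conditional law of $Z_b$ given $(W_b,O)$ under $\PP$. Then
\begin{align}
H_b(Z_b\mid W_b,O)&\le-\E_b\ln\PP(Z_b\mid W_b,O)
 =H_b(Z_b\mid W_b,O,u,\Gamma)+\E_b\Phi_b\nonumber\\
&\le H(Z_b\mid\Yout,\cB,\Gamma)+4\,\E\,\Phi_b. \label{w2}
\end{align}
Now $\E\,\Phi_b=I(Z_b;(u,\Gamma)\mid W,O,Z_{>b})$, so the chain rule gives
$$\sum_b\E\,\Phi_b=I\big((Z_1,\ldots,Z_F);(u,\Gamma)\mid W,O\big)
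\le H(u)+I(\Gamma;Y)\le L+I(\Gamma;Y).$$
Here we used that $W$, $O$ and the $Z_b$ are functions of $(Y,u)$, and that
$u$ is independent of $(Y,\Gamma)$. Sum~(\ref{w1}) and~(\ref{w2}) over $b$,
use $\sum_b\ln(b/4)\ge F(\ln F-3)$, and apply Lemma~\ref{leader}. \Cox

The lemma will be used with $Y=Xg_t$ and $\Gamma=g_t$. Its point is that the
decoder may be told $g_t$, at a price that is shared among $F$ moves.

To build the decoder, suppose $X$ takes its values in a set $A$ with
$|A|\le N^{-\theta N}N!$, where $\theta\ge L^{-3}$. Let $x\in A$, let
$p\in S\subseteq V$, and let $z$ be a card. Among the members of $A$ that
agree with $x$ off $S$, take the fraction that have $z$ at $p$, and define
$\ell_x(S,p,z)$ to be $|S|$ times this fraction. It lies in $[0,N]$, its sum
over $z$ is $|S|$, and it depends on $x$ only through the cards off $S$. Put
$$\psi_x(S,p,z)=\ln\frac{1+\ell_x(S,p,z)}2 .$$
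Let $\chi_x(S)$ be the average over $p\in S$ of $\psi_x-\psi_x^2/(12L)$,
evaluated at $(S,p,x(p))$. The quantity being averaged lies in $[-1,L]$, and
it satisfies
\begin{equation}\label{psi}
\psi-\frac{\psi^2}{12L}\ \ge\ \frac12\ln\ell .
\end{equation}
Indeed, with $\zeta=\frac12\ln\ell$ we have
$\psi-\zeta=\ln\cosh\zeta\ge\frac13\min(\zeta^2,|\zeta|)$, while
$|\psi|\le\min(2|\zeta|,L)$.

Form a chain $V=V_N\supset V_{N-1}\supset\cdots\supset V_0=\emptyset$,
independent of $X$, by deleting a uniform cell $p_k$ from $V_k$ at each step.
For every $x\in A$ and every order of deletion, the product of the numbers
$\ell_x(V_k,p_k,x(p_k))$ telescopes to $N!/|A|\ge N^{\theta N}$.
By~(\ref{psi}), the corresponding values of $\psi-\psi^2/(12L)$ add up to at
least $\theta NL/2$. Their conditional means, given the previous deletions,
are the $\chi_x(V_k)$. The resulting martingale has variance at most $4NL^2$,
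so Chebyshev's inequality gives
\begin{equation}\label{area}
\PP\Big(\sum_{k=1}^N\chi_X(V_k)\ge\frac{\theta NL}4\Big)\ge1-\frac{64}{\theta^2N}.
\end{equation}

\begin{lem}\label{decode}
Suppose that $M\le N$, $\phi>0$ and $\beta>0$ satisfy
\begin{equation}\label{pred}
\PP\Big(\max_{k\ge M}\chi_X(V_k)\ge\phi\Big)\ge\beta .
\end{equation}
Let $q\le L^4$, take a window with $NL^{-4}\le|\Delta|\le M/2$, and let
$Y=Xg_t$ with $t\ge|\Delta|/\sqrt L$. Then for each $b$,
$$H(Z_b\mid\Yout,\cB,g_t)\le(1-\beta')L+C,\qquad\mbox{where }\
\beta'=\beta\Big(1-\frac{48L}{q\phi}\Big).$$
\end{lem}

\noindent Proof: The conditioning reveals which members of $\cB$ lie in
$\Delta$. Reading these in both directions gives at most $2N$ candidates for
$Z_b$. So we may assume $q\phi>48L$.

The conditioning also reveals $X$ off the set $g_t\Delta$. Using independent
randomness, extend $V_{|\Delta|}=g_t\Delta$ to an increasing chain of sets
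$V_k$ by adding uniform cells one at a time. Let $y_1,\ldots,y_q$ be the
images under $g_t$ of the cells of $B_b$, so that
$Z_b=(X(y_1),\ldots,X(y_q))$. \emph{Accept} a candidate $(z_1,\ldots,z_q)$ if
$$\sum_{a=1}^q\psi_X(V_k,y_a,z_a)\ge3L\quad\mbox{for some }k\ge|\Delta| .$$
This test uses only what has been revealed. Say that decoding \emph{succeeds}
if $Z_b$ is accepted and no candidate from another tile is.

Suppose first that $g_t$ were uniform. The chain would then have the law
in~(\ref{pred}). With probability at least $\beta$ there is a largest
$k\ge M$ for which $\chi_X(V_k)\ge\phi$. This $k$ is a stopping time for the
deletions. So given $X$, $k$ and $V_k$, the $y_a$ are a uniform sample without
replacement from $V_k$. Let $\bar\psi$ be the mean of $\psi_X(V_k,p,X(p))$
over $p\in V_k$. By the definition of $\chi$, we have $\bar\psi\ge\phi$, and
the mean square is at most $12L\bar\psi$. The sum in the test, for the
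candidate $Z_b$, therefore has mean $q\bar\psi$ and variance at most
$12qL\bar\psi$. It is at least $q\bar\psi/2\ge3L$ with conditional probability
at least $1-48L/(q\phi)$. So $Z_b$ is accepted with probability at least
$\beta'$.

Still with $g_t$ uniform, fix $k$, another tile in $\Delta$, and a direction.
The corresponding candidate is $(X(y'_1),\ldots,X(y'_q))$. Given $X$, $V_k$
and the $y_a$, the $y'_a$ are a uniform sample from the other $k-q$ cells of
$V_k$. For each $a$, the sum of $\exp\psi_X(V_k,y_a,X(p))$ over $p\in V_k$
equals $k$. Therefore
$$\E\exp\sum_a\psi_X(V_k,y_a,X(y'_a))\le\Big(\frac k{k-2q}\Big)^q\le2 .$$
Apply Markov's inequality and sum over $k$ and the two directions. The tile
contributes an accepted candidate with probability at most $4N^{-2}$.

Each event just considered depends on $g_t$ only through the images of
$\Delta$ and of at most $2q$ of its cells. Return to the true $g_t$ and
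condition on the event $\cG$ of Lemma~\ref{sets} for $S=\Delta$. Each
probability changes by at most $N^{-2}$. Summing over the tiles, decoding
succeeds with probability at least $\beta'-2/L$. On success there are at most
two possibilities for $Z_b$, and on failure at most $2N$. The conditional
entropy is thus at most $2\ln2+(1-\beta'+2/L)\ln2N$. \Cox

\noindent Proof of Theorem~\ref{entropy}: Suppose that~(\ref{pred}) holds, and
let
$$2L^{-4}\le\delta\le\frac M{16N},\qquad q\le L^4,\qquad
  t\ge\frac{8\delta N}{\sqrt L}.$$
Write $\kappa=\kappa_{Xg_t}$ and $I_t=I_t(X)$, so that
$\E\,\kappa(s)=I_{t+1}-I_t$. Take $w=q\lfloor\delta n/q\rfloor$. Every frame
then has between $NL^{-4}$ and $8\delta N$ cells, and
$F\ge\delta^2N/(2q)\ge NL^{-12}$. By Lemmas~\ref{window} and~\ref{decode}, the
average of $\kappa$ over the moves of any window is at least
$$E_q=\beta\Big(1-\frac{48L}{q\phi}\Big)L-C\ln L-\frac{8qI_t}{\delta^2N}.$$
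The windows are disjoint, and together they contain at least $(1-2\delta)N/q$
moves $\pi_{ij}$ with $q\mid j$. Turning the board through $180^\circ$ gives
the same conclusion for the moves $\pi'_{ij}$.

Let $\cP$ be a set of primes not exceeding $L^4$, and put
$\Lambda=\sum_{q\in\cP}1/q$. Let $\omega(s)$ be the number of $q\in\cP$ that
divide the width of the rectangle turned by $s$. That width is uniform on
$\{1,\ldots,n\}$. Summing over $q\in\cP$, and using $\kappa\ge0$, gives
\begin{equation}\label{primes}
\E\,\omega(s)\kappa(s)\ge(1-2\delta)\,\Lambda\,\min_{q\in\cP}E_q .
\end{equation}

For part~(a), take $M=\theta N/8$. The terms with $k<M$ contribute at most
$\theta NL/8$ to the sum in~(\ref{area}). So~(\ref{pred}) holds with
$\phi=\theta L/8$ and $\beta=1-o(1)$. Take $\delta=\min(\ee,\theta/128)$. Let
$\cP$ be a fixed finite set of primes, all larger than $384/(\theta\ee)$, with
$\Lambda\ge\ee^{-2}$.

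For $N/\sqrt L\le t<T$ we have $I_t\le T\ln2N=o(NL)$, and hence
$E_q\ge(1-\ee-o(1))L$. As $n\to\infty$, divisibility by the primes of $\cP$
becomes independent, so $\E(\omega-\Lambda)^2\le\Lambda$ for large $n$.
By~(\ref{primes}) and~(\ref{kappa}),
$$(1-4\ee)\Lambda L\le\E\,\omega\kappa\le\Lambda\,\E\,\kappa+\sqrt\Lambda\,\ln2N .$$
Thus $I_{t+1}-I_t\ge(1-6\ee)L$ for each of these $t$. Summing gives
$I_T\ge(1-7\ee)TL$, which proves~(a), since $\ee$ is arbitrary.

For part~(b), consider the scales $M=2^a\theta N/8$, $a=0,1,\ldots$, that do
not exceed $N$. Their number $J$ is of order $\ln(1/\theta)$, so
$J\le C\ln L$. Suppose that for every scale $M$ we had
$\chi_X(V_k)<\theta NL/(16JM)$ for all $M\le k<2M$. Then the sum
in~(\ref{area}) would be less than $\theta NL/8+\theta NL/8$. Hence, for at
least one scale $M=\rho N$, condition~(\ref{pred}) holds with
$$\phi=\frac{\theta L}{16J\rho},\qquad\beta=\frac1{2J}.$$
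Take $\delta=\rho/16$ and $m=\lceil\rho N/\sqrt L\rceil$. Let $\cP$ be the set
of primes in $[Q,2Q]$, where $Q=96L/\phi=1536J\rho/\theta$. Then $2Q\le L^4$,
and Chebyshev's estimate for primes gives $c/J\le\Lambda\le1$.

We claim that $T=2m$, which is at least $NL^{-4}$, has the required property.
Suppose instead that $I_{2m}<2\theta^{7/8}mL$. For $m\le t<2m$ and
$q\in\cP$,
$$\frac{8qI_t}{\delta^2N}\le CJ\theta^{-1/8}\sqrt L\le CJL^{7/8},$$
because $\theta\ge L^{-3}$. So $E_q\ge L/(5J)$ for large $n$,
and~(\ref{primes}) gives $\E\,\omega\kappa\ge\Lambda L/(6J)$. On the other
hand $\E\,\omega^2\le\Lambda+\Lambda^2\le2\Lambda$. By the Cauchy--Schwarz
inequality and~(\ref{kappa}),
$$(\E\,\omega\kappa)^2\le2\Lambda\cdot2L\,\E\,\kappa .$$
Therefore $I_{t+1}-I_t\ge cL/J^3$ for $m\le t<2m$, and so
$I_{2m}\ge cmL/J^3$. If $\theta_0$ is small enough, then
$c/J^3\ge2\theta^{7/8}$, which is a contradiction. \Cox

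\section{Proof of Theorem \protect\ref{eigen}}

A move that turns $h$ cells has sign $(-1)^{\lfloor h/2\rfloor}$. Each sign
occurs for a fraction of the moves that is bounded away from zero, and this
settles the sign representation.

Now fix a unitary irreducible representation with $k=k(\lambda)\ge1$, and a
unit vector $v$ in it. Since $P$ is self-adjoint, it is enough to prove that
$\cE=1-\|Pv\|^2$ is at least $c\sqrt{k/N}$. The plan is to produce $w^2$
three-cycles at a cost of only $O(w)$ moves, and to show that they are spread
out well enough to disturb $v$.

For $\sigma\in G$ put $|\sigma|=\|\sigma v-v\|$. Then
$|\sigma^{-1}|=|\sigma|$ and $|\sigma\tau|\le|\sigma|+|\tau|$. For a
three-cycle $z$, let $\Pi(z)$ be the orthogonal projection $1-(1+z+z^2)/3$, so
that $|z|^2=3\langle\Pi(z)v,v\rangle$. For a random operator $T$, write
$[T]=\E\langle Tv,v\rangle$. The average of $\Pi(z)$ over all three-cycles is
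the scalar $\gamma=\frac23(1-r_\lambda)$, where $r_\lambda$ is the character
of a three-cycle divided by $d_\lambda$.

\begin{lem}\label{char}
$\gamma\ge ck/N$.
\end{lem}

\noindent Proof: Ingram's formula~\cite{In}, in the form given
in~\cite[Lemma~8]{Pe}, is
$$r_\lambda=\frac{3\sum(i-j)^2}{N(N-1)(N-2)}-\frac3{2(N-2)},$$
where the sum is over the boxes $(i,j)$ of $\lambda$. By symmetry, assume that
the first row has length $N-k$. If $k>N/2$, then $|i-j|<N/2$ for every box,
and $r_\lambda\le3/4+o(1)$. If $k\le N/2$, list the boxes below the first row,
row by row. The $a$th has $|i-j|\le a$. Moving it to position $N-k+a$ of the
first row increases the sum by at least $(N-k-1+a)^2-a^2\ge N^2/5$. Moving all
$k$ of them gives the trivial representation, for which $r_\lambda=1$. \Cox

Put $w=\min(\lfloor n/25\rfloor,\lceil\gamma^{-1/2}\rceil)$. By
Lemma~\ref{char}, $c\le w^2\gamma\le4$. Choose integers $i$ and $j$
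independently and uniformly from $[n/20,19n/20]$. Given these, make four
independent uniform choices: distinct rows $r_1,\ldots,r_w\le i$, distinct
rows $r'_1,\ldots,r'_w>i$, distinct columns $m_1,\ldots,m_w\le j$, and
distinct columns $m'_1,\ldots,m'_w>j$.

Let $x_\alpha$ exchange rows $r_\alpha$ and $r'_\alpha$ within the first $j$
columns. Let $y_\beta$ exchange columns $m_\beta$ and $m'_\beta$ within the
first $i$ rows. Then $z_{\alpha\beta}=(x_\alpha y_\beta)^2$ is a three-cycle
on the cells
$$(r_\alpha,m_\beta),\qquad(r'_\alpha,m_\beta),\qquad(r_\alpha,m'_\beta).$$
These $w^2$ triples are disjoint. For $R,R'\subseteq\{1,\ldots,w\}$, put
$x_R=\prod_{\alpha\in R}x_\alpha$ and $y_{R'}=\prod_{\beta\in R'}y_\beta$. On
a cell outside the triples indexed by $R\times R'$, the product $x_Ry_{R'}$
has an orbit of length at most two. Hence
\begin{equation}\label{comm}
(x_Ry_{R'})^2=\prod_{\alpha\in R,\ \beta\in R'}z_{\alpha\beta}.
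\end{equation}
With probability $1/2$, turn this entire construction through $180^\circ$.
Finally, let $g$ be an independent product of $2w$ random moves, and put
$\tilde z_{\alpha\beta}=gz_{\alpha\beta}g^{-1}$ and
$\Pi_{\alpha\beta}=\Pi(\tilde z_{\alpha\beta})$.

\begin{lem}\label{cheap}
For all $R$ and $R'$,
$\ \E\,\big|\prod_{\alpha\in R,\,\beta\in R'}\tilde z_{\alpha\beta}\big|^2\le Cw\cE$.
\end{lem}

\noindent Proof: For a move $s$ put $a(s)=\|sv-Pv\|$. The mean of $a(s)^2$
over all moves is $\cE$. Moves are involutions, so
$|ss'|=\|s'v-sv\|\le a(s)+a(s')$. Thus a word of even length has $|\cdot|$ at
most the sum of $a$ over its letters.

Put $T_1=\pi_{1j}$, $T_2=\pi_{2j}$, and
$T_r=\pi_{rj}\pi_{r-1,j}\pi_{r-2,j}\pi_{r-1,j}$ for $r\ge3$. The last is the
word from~\cite{Pe}. Within the first $j$ columns it exchanges rows $1$ and
$r$, reversing both, and it fixes everything else. It follows that
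$x_\alpha=T_{r_\alpha}T_{r'_\alpha}T_{r_\alpha}$, and this holds also when
$r_\alpha$ is $1$ or $2$. Since $r'_\alpha\ge3$, the word has even length, at
most $12$. Its letters are among the $\pi_{hj}$ with $h$ within $2$ of
$r_\alpha$ or $r'_\alpha$, and any given move has probability at most $C/N$ of
being one of these. So $\E|x_\alpha|^2\le C\cE$. The same holds for $y_\beta$,
and for the turned construction, which uses the moves $\pi'$.

The $x_\alpha$ are commuting involutions. Diagonalizing them simultaneously
shows that $|x_R|^2\le\sum_\alpha|x_\alpha|^2$, and likewise for $y_{R'}$.
Also $\E|g|^2=2\langle(1-P^{2w})v,v\rangle\le2w\cE$. By~(\ref{comm}), the
product in the lemma has $|\cdot|$ at most $2|g|+2|x_R|+2|y_{R'}|$. \Cox

\begin{lem}\label{first}
$[\Pi_{\alpha\beta}]\ge c\gamma$.
\end{lem}

\noindent Proof: It suffices to prove that
$\E|z_{\alpha\beta}|^2\ge c\gamma$ for every unit vector $v$, since this can
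then be applied to $g^{-1}v$.

Call two indices \emph{far} if they differ by at least $n/5$. Call a triple
$\{(r,m),(r',m),(r,m')\}$ \emph{heavy} if $r,r'$ are far, $m,m'$ are far, and
$r'-r$ and $m'-m$ have the same sign. Each heavy triple is the support of
$z_{\alpha\beta}$ with probability at least $cn^{-4}$. Two cells in one column
whose rows are far lie in at least $n/4$ heavy triples. The same is true with
rows and columns exchanged. Any two indices have at least $n/6$ indices that
are far from both.

Given cells $(r,m)$ and $(r',m')$, choose $r''$ uniformly among the indices
far from $r$ and $r'$, and $m''$ uniformly among those far from $m$ and $m'$.
Follow the route
$$(r,m)\to(r'',m)\to(r',m)\to(r',m'')\to(r',m').$$
Carry out each step by a three-cycle on a uniformly chosen heavy triple
containing the two cells of that step.

Now let $z=(a_1\,a_2\,a_3)$ be a uniform three-cycle, and let
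$\{b_1,b_2,b_3\}$ be an independent uniform heavy triple. Route $a_1$ to
$b_1$, then $a_2$ to $b_2$, then $a_3$ to $b_3$. Given $z$, the probability
that some route disturbs the current position of one of the other two cards is
$O(1/n)$. Condition on this not happening, which at most doubles
probabilities. The product $\sigma$ of the twelve three-cycles used then
satisfies $z=\sigma^{-1}(b_1\,b_2\,b_3)\sigma$.

This expresses $z$ as a product of $25$ three-cycles on heavy triples. By
construction, the two rows and two columns of each factor take any given
values with probability at most $Cn^{-4}$. Hence
$3\gamma=\E|z|^2\le C\,\E|z_{\alpha\beta}|^2$. \Cox

\begin{lem}\label{second}
Let $(\alpha,\beta)\ne(\alpha',\beta')$. If $\alpha\ne\alpha'$ and
$\beta\ne\beta'$, then
$[\Pi_{\alpha\beta}\Pi_{\alpha'\beta'}]\le C\gamma^2$. In any case,
$[\Pi_{\alpha\beta}\Pi_{\alpha'\beta'}]\le C(w\gamma^2+\gamma/w)$.
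\end{lem}

\noindent Proof: For independent uniform three-cycles $z$ and $z'$ we have
$[\Pi(z)\Pi(z')]=\gamma^2$. They overlap with probability at most $9/N$, given
either one of them. By the Cauchy--Schwarz inequality, overlapping pairs
contribute at most $9\gamma/N\le C\gamma^2$ in absolute value. Hence
\begin{equation}\label{disjoint}
[\Pi(z)\Pi(z')]\le C\gamma^2\quad\mbox{for a uniform pair of disjoint three-cycles.}
\end{equation}

Choose distinct cells $e,f,e',f'$ uniformly outside the supports of
$\tilde z_{\alpha\beta}$ and $\tilde z_{\alpha'\beta'}$. As $a$ runs over the
first support, the three-cycles $(a\,e\,f)$ generate the alternating group on
five cells. That group is finite, so
$\Pi_{\alpha\beta}\le C\sum_a\Pi((a\,e\,f))$ as operators. A similar
inequality holds for the second support, and the two groups commute. Therefore
\begin{equation}\label{pairs}
[\Pi_{\alpha\beta}\Pi_{\alpha'\beta'}]\le
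C\sum_{a,a'}\big[\Pi((a\,e\,f))\,\Pi((a'\,e'\,f'))\big].
\end{equation}
Each of the nine terms is the mean of a nonnegative quantity. It remains to
study the law of the pair $(a,a')$.

Before $g$ is applied, each of the two cells is specified by one row variable
and one column variable. If they share neither, the pair takes any given value
with probability at most $C/N^2$. Random moves preserve this bound, because
their action on pairs is doubly stochastic. By~(\ref{disjoint}), the term is
then at most $C\gamma^2$. This proves the first assertion.

Otherwise the cells share exactly one variable, say the row. They start in a
common row, and each such pair has probability at most $Cn^{-3}$. Say that a
move \emph{separates} two cells if its rectangle contains exactly one of them.
Two cells in a row at distance $d$ are separated by exactly $(n+1)d$ moves,
which is a fraction at least $d/(2n)$. Any other move keeps them in a common
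row at distance $d$. Transition probabilities between pairs are symmetric. So
the probability of never being separated during the $2w$ moves, and of ending
at a given pair at distance $d$, is at most $Cn^{-3}e^{-wd/n}$. Summing over
the second cell, the probability of never being separated and of having $a$ at
a given cell is at most $C/(wN)$. Dropping the second projection
in~(\ref{pairs}), this case contributes at most $C\gamma/w$.

Finally, consider the probability of being separated for the first time at a
given step, and landing at a given pair. At most a fraction $2/n$ of the moves
separate that pair and bring it into a common row: once the type of the move
and the cell it moves are chosen, its index $i$ is determined. By symmetry of
the transitions, the probability in question is at most $Cn^{-4}$, and later
moves preserve this bound. Summing over the $2w$ steps gives $Cw/N^2$.
By~(\ref{disjoint}), this case contributes at most $Cw\gamma^2$. \Cox

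\noindent Proof of Theorem~\ref{eigen}: The projections $\Pi_{\alpha\beta}$
commute. Let $\Xi$ be their sum, and let $\Pi$ be the projection on the range
of $\Xi$. By Lemmas~\ref{first} and~\ref{second},
$$[\Xi]\ge cw^2\gamma\ge c,\qquad
[\Xi^2]\le[\Xi]+Cw^4\gamma^2+Cw^3(w\gamma^2+\gamma/w)\le[\Xi]+C .$$
The Cauchy--Schwarz inequality gives $[\Pi]\ge[\Xi]^2/[\Xi^2]\ge c$.

On a joint eigenvector in the range of $\Pi$, the $\tilde z_{\alpha\beta}$ act
by cube roots of unity, not all equal to $1$. Choose $R$ and $R'$ uniformly
and independently. With probability at least $1/2$, some row of this array of
roots has a nontrivial product over $R'$. Given that, the product over
$R\times R'$ is nontrivial with probability at least $1/2$. A nontrivial cube
root of unity is at squared distance $3$ from $1$. By Lemma~\ref{cheap},
$$Cw\cE\ \ge\ \E\,\Big|\prod_{\alpha\in R,\ \beta\in R'}\tilde z_{\alpha\beta}\Big|^2
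\ \ge\ \tfrac34\,[\Pi]\ \ge\ c .$$
Thus $\cE\ge c/w\ge c\sqrt\gamma\ge c\sqrt{k/N}$. \Cox

\renewcommand{\baselinestretch}{1.0}\normalsize

\begin{thebibliography}{99}

\bibitem{Di} Diaconis, P. (1988). \emph{Group Representations in Probability
and Statistics}. Institute of Mathematical Statistics, Hayward.

\bibitem{DP} Diaconis, P. and Pal, S. (2017). Shuffling cards by spatial
motion. arXiv:1708.08147.

\bibitem{DS} Diaconis, P. and Saloff-Coste, L. (1993). Comparison techniques
for random walk on finite groups. \emph{Ann. Probab.} {\bf 21} 2131--2156.

\bibitem{In} Ingram, R. E. (1950). Some characters of the symmetric group.
\emph{Proc. Amer. Math. Soc.} {\bf 1} 358--369.

\bibitem{KV} Kalai, A. and Vempala, S. (2005). Efficient algorithms for online
decision problems. \emph{J. Comput. System Sci.} {\bf 71} 291--307.

\bibitem{KK} Kudekar, S., Kumar, S., Mondelli, M., Pfister, H.,
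\c{S}a\c{s}o\u{g}lu, E. and Urbanke, R. (2017). Reed--Muller codes achieve
capacity on erasure channels. \emph{IEEE Trans. Inform. Theory} {\bf 63}
4298--4316.

\bibitem{LP} Lubetzky, E. and Peres, Y. (2016). Cutoff on all Ramanujan
graphs. \emph{Geom. Funct. Anal.} {\bf 26} 1190--1216.

\bibitem{Mo} Morris, B. (2009). Improved mixing time bounds for the Thorp
shuffle and $L$-reversal chain. \emph{Ann. Probab.} {\bf 37} 453--477.

\bibitem{OA} OpenAI (2026). Optimal-order mixing of the Thorp shuffle.
Preprint, github.com/openai/math.

\bibitem{Pe} Pemantle, R. (1994). A shuffle that mixes sets of any fixed size
much faster than it mixes the whole deck. \emph{Random Structures Algorithms}
{\bf 5}; arXiv:math/0404052.

\bibitem{Sa} Salez, J. (2024). Cutoff for non-negatively curved Markov chains.
\emph{J. Eur. Math. Soc.} {\bf 26}.

\bibitem{Sh} Shang, C. (2026). Mixing time and logarithmic Sobolev
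inequalities for the torus shuffle. arXiv:2611.29602.

\bibitem{Ta} Tao, T. (2016). The logarithmically averaged Chowla and Elliott
conjectures for two-point correlations. \emph{Forum Math. Pi} {\bf 4} e8.

\bibitem{Zh} Zhu, H. (2026). Cutoff for random Cayley graphs of finite groups.
arXiv:2610.41347.

\end{thebibliography}

\end{document}
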